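\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hone}{\widehat{\mathbf{1}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\CAlg}{\mathrm{CAlg}}
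\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}

\title{Schematization of homotopy types without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To\"en proved that affinization over $\Spec(\ZZ)$ is faithful, and injective on equivalence classes, for simply connected spaces of finite type. We remove the finite type hypothesis. For every infinite cardinal $\kappa$ we construct a flat nil-thickening $\Spec(R)$ of $\Spec(\ZZ)$ over which these properties hold for all nilpotent spaces of size at most $\kappa$, and we give versions for arbitrary fundamental groups. In characteristic $p$ the same construction makes ordinary $E_\infty$-cochains fully faithful on all $p$-complete nilpotent spaces of size at most $\kappa$. We show that the change of base is needed, and that no ring gives full faithfulness integrally.
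\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Grothendieck's schematization problem \cite{gr} asks for an object of algebraic geometry, attached to a space $X$ over a base ring $R$, from which the homotopy type of $X$ can be recovered. To\"en's candidate \cite{to1} is the \emph{affinization} $(X\otimes R)^{\uni}$, the spectrum of the cosimplicial algebra of cochains $C^*(X,R)$. The main theorem of \cite{to2} concerns $R=\ZZ$ and simply connected spaces of finite type. It has four parts.
\begin{itemize}
\item[(T1)] The homotopy sheaves of $(X\otimes\ZZ)^{\uni}$ are the $\pi_i(X)\otimes\HH$, where $\HH$ is the Hilbert additive group scheme.
\item[(T2)] The unit $X\to(X\otimes\ZZ)^{\uni}(\ZZ)$ has a functorial retraction.
\item[(T3)] Affinization is faithful.
\item[(T4)] Affinization is injective on equivalence classes.
\end{itemize}

Mandell \cite{ma2} had obtained the analogues of (T2)--(T4) for $E_\infty$-cochains of nilpotent spaces of finite type, at the level of homotopy categories. Since then, integral cochains have been made fully faithful by giving them binomial or Frobenius structures, in work of Horel \cite{ho}, Kubrak--Shuklin--Zakharov \cite{ksz} and Antieau \cite{an}; see also Yuan \cite{yu} over the sphere spectrum. All these theorems require finite type. Results without that hypothesis use chains in place of cochains, as in Goerss \cite{go}, Blomquist--Harper \cite{bh}, Bachmann--Burklund \cite{bb} and Stelzer \cite{st}. The introduction of \cite{bb} records the expectation that some finiteness hypothesis is necessary in any approach through cochains. Over a field, ultrafilters already give unwanted points of the cochain algebra of an infinite set.

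We show here that finite type is unnecessary once $\Spec(\ZZ)$ is replaced by a suitable infinitesimal thickening. The cochains are the usual ones, with no topology and no additional operations. Say that a space has \emph{size at most $\kappa$} if it is equivalent to a simplicial set with at most $\kappa$ simplices.

\begin{thm}\label{tA}
Let $\kappa$ be an infinite cardinal. There is a commutative ring $R=\ZZ\oplus\mathfrak n$, free as an abelian group and with $\mathfrak n$ a nil ideal, such that the following statements hold for spaces of size at most $\kappa$.
\begin{enumerate}
\item For $X$ nilpotent, the unit $X\to(X\otimes R)^{\uni}(R)$ has a retraction, functorial in $X$.
\item The $\infty$-functor $X\mapsto(X\otimes R)^{\uni}$ is faithful on nilpotent spaces. More precisely, the maps it induces on mapping spaces have retractions.
\item Two nilpotent spaces are equivalent if and only if their affinizations over $R$ are equivalent.
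\item Two connected spaces $X$ and $Y$ have equivalent affinizations over $R$ if and only if they have a common $\ZZ$-tower in the sense of Bousfield and Kan. In that case $\ZZ_\infty X\simeq\ZZ_\infty Y$.
\item Send an arbitrary space to its fundamental groupoid, equipped with the local system of the affinizations of its universal covers. This $\infty$-functor is faithful and injective on equivalence classes.
\end{enumerate}
The same statements hold with the $E_\infty$-$R$-algebra of cochains in place of the affinization.
\end{thm}

For $X$ of finite type, $(X\otimes R)^{\uni}$ comes from $(X\otimes\ZZ)^{\uni}$ by base change, so Theorem \ref{tA} contains (T2)--(T4). In characteristic $p$ we obtain full faithfulness. This removes the finite type hypothesis from the main theorem of \cite{ma1}, at the cost of thickening the coefficient field.

\begin{thm}\label{tB}
Let $\kappa$ be an infinite cardinal and $p$ a prime. There is a local $\overline{\FF}_p$-algebra $R$, with residue field $\overline{\FF}_p$, such that $X\mapsto C^*(X,R)$ is a fully faithful contravariant $\infty$-functor from $p$-complete nilpotent spaces of size at most $\kappa$ to $E_\infty$-$R$-algebras.
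\end{thm}

One would like to keep $R=\ZZ$ in Theorem \ref{tA}, to add fullness or (T1) to it, or to use one ring for all cardinals. The third theorem addresses these four possibilities.

\begin{thm}\label{tC}\leavevmode
\begin{enumerate}
\item Over $\ZZ$, each of {\rm(T2)}, {\rm(T3)} and {\rm(T4)} fails for countable simply connected spaces.
\item There is no commutative ring over which affinization, or $E_\infty$-cochains, is fully faithful on countable simply connected spaces. This holds already for homotopy categories.
\item There is no nonzero ring $R$ for which $\pi_2((X\otimes R)^{\uni})\simeq\pi_2(X)\otimes\HH$ naturally in the pointed countable simply connected space $X$.
\item If $\kappa$ is a measurable cardinal and $|R|<\kappa$, then Theorem \ref{tA}(1) fails for $R$.
\end{enumerate}
\end{thm}

By (4), the ring must depend on $\kappa$ if there are arbitrarily large measurable cardinals. We do not know whether this dependence can be proved necessary in ZFC. Nor do we know whether Theorem \ref{tB} has an analogue for cosimplicial algebras.

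The main new ingredient is algebraic. Specker's theorem \cite{sp} says that $\Hom(\ZZ^\NN,\ZZ)=\ZZ^{(\NN)}$. It does not extend to derived functors, since $\Ext^1(\ZZ^\NN,\ZZ)\neq0$. We construct, in ZFC, large non-noetherian rings $R$ with
$$\RHom_R(R^I,F)\simeq F^{(I)}$$
for all free modules $F$ and all sets $I$ of cardinality at most $\kappa$ (Theorem \ref{tsp}). Over such a ring nothing is lost in passing from chains to cochains. The second ingredient is a formula for infinite weak powers of a space (Proposition \ref{ppow}), which reduces Eilenberg--MacLane spaces of infinite rank to those of rank one.

We end by indicating what is borrowed. The use of pro-complexes follows \cite{bb}. The case $A=\overline{\FF}_p$ of Proposition \ref{ploc}(2) is the full faithfulness theorem of \cite{bb} over that field. We prove it again because we need other coefficients. The deformation invariance in Corollary \ref{chat} is close to results of Riedel \cite{ri}. The plan of Section \ref{s4} is that of \cite{ma2} and \cite{to2}, and the use of the Yoneda lemma to study maps out of a free loop space comes from \cite{ma2}. Cardinality arguments are also used in Gorenstein homological algebra to make $\Ext$ groups with values in free modules vanish; see for instance \cite{zh}.

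\section{Reminders on affine stacks and cochains}

Rings are commutative. We write $\cD(R)$ for the derived $\infty$-category of $R$, $\CAlg_R$ for $E_\infty$-$R$-algebras, and $\ZZ[X]\in\cD(\ZZ)$ for the chains of a space $X$. Tensor products and limits in $\infty$-categories are the derived ones. We work in a universe containing the rings and spaces under consideration.

By \cite[\S\S2.2--2.3]{to1}, the functor $\mathbb R\Spec$ is an anti-equivalence from cosimplicial commutative $R$-algebras, up to quasi-isomorphism, to affine stacks over $R$. One has $(X\otimes R)^{\uni}=\mathbb R\Spec C^*(X,R)$, where $C^n(X,R)=R^{X_n}$, and
\begin{equation}\label{eadj}
\Map\big((X\otimes R)^{\uni},F\big)\simeq\Map(X,F(R))
\end{equation}
for every affine stack $F$. Totalization sends $C^*(X,R)$ to the $E_\infty$-algebra $R^X=\lim_XR$. It gives a natural map
\begin{equation}\label{etot}
(X\otimes R)^{\uni}(R)\longrightarrow\Map_{\CAlg_R}(R^X,R).
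\end{equation}

Nilpotent spaces are assumed connected. A tower $(X_s)$ under $X$ \emph{converges} to $X$ if the connectivity of $X\to X_s$ tends to infinity. We use the same word for complexes. We shall need the following facts.

\begin{itemize}
\item[(F1)] On nilpotent spaces, $X_\QQ$, $X_p$ and $\widehat X=\prod_pX_p$ are the localizations with respect to homology with coefficients in $\QQ$, $\FF_p$ and $\bigoplus_p\FF_p$. They are nilpotent. These functors preserve convergent towers, and fibre sequences with simply connected base. If $L$ is a free abelian group, then $K(L,n)_p=K(\lim_jL/p^j,n)$. See \cite{bk,mp}.

\item[(F2)] For every nilpotent space, $X\simeq X_\QQ\times_{(\widehat X)_\QQ}\widehat X$. See \cite{ddk}.

\item[(F3)] A \emph{$\ZZ$-tower} for a connected space $X$ is a tower $(Z_s)$ of nilpotent spaces under $X$ such that $H_n(X,\ZZ)\to(H_n(Z_s,\ZZ))_s$ is a pro-isomorphism for all $n$. The Bousfield--Kan tower $(\ZZ_sX)$ is one, and the limit of any one is equivalent to $\ZZ_\infty X$. See \cite[III.6]{bk}.

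\item[(F4)] Let $k=\overline{\FF}_p$ and $n\geq2$. The $E_\infty$-$k$-algebra $k^{K(\FF_p,n)}$ is obtained from the free algebra on the fundamental class $x$ by attaching one cell to kill $x-P^0x$. See \cite[\S6]{ma1}. The operation $P^0$ commutes with suspension. It is the $p$-th power on $\pi_0$ of an $E_\infty$-$k$-algebra, and is zero on $\pi_i$ for $i>0$.
\end{itemize}

Spaces of algebra maps will be compared by the following criterion.

\begin{lem}\label{lalg}
Let $\Psi:\cE\to\cE'$ be a lax symmetric monoidal $\infty$-functor and let $A,B\in\CAlg(\cE)$. Let $A'\to\Psi A$ and $\Psi B\to B'$ be morphisms of $\CAlg(\cE')$. Suppose that the induced map
$$\Map_\cE(A^{\otimes w},B)\longrightarrow\Map_{\cE'}(A'^{\otimes w},B')$$
is an equivalence for all $w\geq0$. Then so is $\Map_{\CAlg(\cE)}(A,B)\to\Map_{\CAlg(\cE')}(A',B')$.
\end{lem}

\begin{proof}
Commutative algebras form a full subcategory of the sections of $\cE^\otimes\to\mathrm{Fin}_*$. By the end formula for natural transformations \cite[Proposition 5.1]{ghn}, $\Map_{\CAlg(\cE)}(A,B)$ is therefore a limit indexed by the twisted arrows $\alpha:\langle m\rangle\to\langle n\rangle$ of $\mathrm{Fin}_*$. The term at $\alpha$ is the space of maps $A\langle m\rangle\to B\langle n\rangle$ over $\alpha$, that is, $\prod_{j=1}^n\Map_\cE(A^{\otimes\alpha^{-1}(j)},B)$. The map of the statement comes from a map of such diagrams, and it is an equivalence on every term.
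\end{proof}

\section{Derived Specker rings}

\begin{df}
A ring $R$ is \emph{$\kappa$-Specker} if, for every set $I$ with $|I|\leq\kappa$ and every free $R$-module $F$, the map
$$F^{(I)}\longrightarrow\RHom_R(R^I,F),\qquad (f_i)\longmapsto\Big((a_i)\mapsto\sum a_if_i\Big),$$
is an equivalence.
\end{df}

\begin{thm}\label{tsp}
Let $k$ be a nonzero ring and $\kappa$ an infinite cardinal. There is a $\kappa$-Specker $k$-algebra $R=k\oplus\mathfrak n$, where $\mathfrak n$ is a nil ideal which is free as a $k$-module.
\end{thm}

It is enough to treat one set $I$ of cardinality $\kappa$, since smaller sets give retracts. We first describe a single step of the construction.

Let $A$ be a nonzero ring. Choose a resolution $\epsilon:(P_\bullet,\partial)\to A^I$ by free $A$-modules, and put $P=\bigoplus_{m\geq0}P_m$. On the free $A$-module
$$B=A\oplus\mathfrak b,\qquad \mathfrak b=Ad\oplus\bigoplus_{i\in I}Ax_i\oplus P\oplus A\omega,$$
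define a commutative $A$-bilinear multiplication, with unit $1\in A$, by
$$d\cdot v=\partial v\quad(v\in P_m,\ m\geq1),\qquad\qquad x_i\cdot v=\epsilon(v)_i\,\omega\quad(v\in P_0).$$
All other products among $d$, the $x_i$, the $P_m$ and $\omega$ are zero. Since $\partial^2=0$ and $\epsilon\partial=0$, any product of three elements of $\mathfrak b$ vanishes, however it is bracketed. Thus $B$ is a commutative $A$-algebra and $\mathfrak b^3=0$.

Choose an uncountable set $\Xi$ of cardinality greater than the rank of $P$, and put
$$A^+=\bigotimes_{\xi\in\Xi}B,$$
the tensor product being taken over $A$. Then $A^+=A\oplus\mathfrak a$, where $\mathfrak a$ is a nil ideal which is free over $A$.

\begin{lem}\label{lstep}
Let $F$ be a free $A^+$-module. The restriction map
$$\Ext^n_{A^+}((A^+)^I,F)\longrightarrow\Ext^n_A(A^I,F)$$
is zero for $n>0$, and has image $F^{(I)}$ for $n=0$.
\end{lem}

\begin{proof}
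Take a class on the left, and represent its restriction by a cocycle $P_n\to F$. Fix a basis of $F$. The coordinates of an element of $F$ involve only finitely many tensor factors of $A^+$. By the choice of $\Xi$, some factor $B$ is therefore not involved in any value of the cocycle. Singling out this factor, write $F=B\otimes_AF'$, so that the cocycle has values in $1\otimes F'$.

Let $c:B^I\to F[n]$ be the restriction of our class to $\cD(B)$. Write $\iota:A^I\to B^I$ and $j:F'\to F$ for the inclusions. We have arranged that $c\iota=jc'$ in $\cD(A)$, for some $c':A^I\to F'[n]$. We now compute $c'$.

Consider the complex of free $B$-modules
$$E=(\cdots\xrightarrow{\,d\,}B\xrightarrow{\,d\,}B\xrightarrow{\,d\,}B)$$
in homological degrees $\geq0$, and the following four chain maps.
\begin{itemize}
\item The $B$-linear map $x:B\to B^I$ sends $1$ to $(x_i)_i$.
\item The $B$-linear map $\omega:B\to E$ sends $1$ to $\omega\in E_0$.
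\item The $A$-linear map $y:P_\bullet\to E$ is the inclusion $P_m\subset B=E_m$ in degree $m$.
\item The $A$-linear map $\pi:E\to A$ takes the coefficient of $\omega$ in $E_0$. It is a chain map because $dB\subset Ad\oplus P$.
\end{itemize}
They satisfy
\begin{equation}\label{ekey}
(E\otimes_Bx)\circ y=(\omega\otimes_BB^I)\circ\iota\circ\epsilon\ :\ P_\bullet\longrightarrow E\otimes_BB^I.
\end{equation}
Indeed, both sides send $v\in P_0$ to $(x_iv)_i=(\epsilon(v)_i\omega)_i$, and both vanish in positive degrees.

Compose \eqref{ekey} with the morphism of $\cD(A)$
$$E\otimes_BB^I\xrightarrow{\ E\otimes c\ }E\otimes_BF[n]=E\otimes_AF'[n]\xrightarrow{\ \pi\otimes F'\ }F'[n].$$
The right hand side becomes $(\pi\otimes F')(\omega\otimes F)c\iota\epsilon$. This equals $c'\epsilon$, because $c\iota=jc'$ and $\pi(\omega)=1$. Hence
$$c'\epsilon=(\pi\otimes F')\circ\big(E\otimes_B(cx)\big)\circ y.$$
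If $n>0$, then $cx\in\Ext^n_B(B,F)=0$, so $c'=0$. If $n=0$, let $f_i\in F'$ be the coefficient of $x_i$ in $cx(1)\in B\otimes_AF'$. Almost all the $f_i$ are zero, and the formula reads $c'(\epsilon v)=\sum_i\epsilon(v)_if_i$. So the restricted class lies in $F^{(I)}$. Conversely, every element of $F^{(I)}$ is clearly a restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsp}]
Put $R_0=k$ and $R_{\alpha+1}=(R_\alpha)^+=R_\alpha\oplus\mathfrak a_\alpha$, and take unions at limit ordinals. Let $R=\bigcup_{\alpha<\kappa^+}R_\alpha$. We have $R=R_\alpha\oplus\bigoplus_{\beta\geq\alpha}\mathfrak a_\beta$. By induction on $\beta\geq\alpha$, both $R_\beta$ and $\mathfrak a_\beta$ are free over $R_\alpha$. So $R$ is free over every $R_\alpha$. The augmentations define a ring map $R\to k$. Its kernel $\mathfrak n=\bigoplus_\beta\mathfrak a_\beta$ is free over $k$, and it is nil by another induction.

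Since $\kappa^+$ is regular, $R^I=\bigcup_\alpha R_\alpha^I=\colim_\alpha R\otimes_{R_\alpha}R_\alpha^I$. For a free $R$-module $F$ this gives
$$\RHom_R(R^I,F)\simeq\lim_\alpha\RHom_{R_\alpha}(R_\alpha^I,F).$$
Let $Q_\alpha$ be the cone of $F^{(I)}\to\RHom_{R_\alpha}(R_\alpha^I,F)$. We must show that $\lim_\alpha Q_\alpha=0$. The cohomology of $Q_\alpha$ lies in degrees $\geq0$. As $F$ is free over $R_{\alpha+1}$, Lemma \ref{lstep} shows that all the maps $H^t(Q_{\alpha+1})\to H^t(Q_\alpha)$ vanish. By cofinality of $\alpha\mapsto\alpha+1$, these maps induce isomorphisms on all derived limits. Hence $\lim^s_\alpha H^t(Q_\alpha)=0$ for all $s$ and $t$. These groups form the second page of a first quadrant spectral sequence converging to $H^*(\lim_\alpha Q_\alpha)$, which proves the theorem.
\end{proof}

\begin{cor}\label{cdual}
Let $R$ be $\kappa$-Specker. Let $M\in\cD(\ZZ)$ be homologically bounded below, with homology groups of cardinality at most $\kappa$, and put $M^*=\RHom_\ZZ(M,R)$. For every $w\geq0$, evaluation is an equivalence
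$$M^{\otimes w}\otimes R\simeq\RHom_R\big((M^*)^{\otimes_Rw},R\big).$$
\end{cor}

\begin{proof}
By adjunction and induction on $w$, it suffices to show that
$$M\otimes N\otimes R\longrightarrow\RHom_R(M^*,N\otimes R)$$
is an equivalence for every bounded below $N\in\cD(\ZZ)$. For free abelian groups $M$ and $N$ this is the definition. Free resolutions of length one give it for abelian groups. In general, split $M\simeq\bigoplus M_i[i]$ and $N\simeq\bigoplus N_j[j]$ into their homology groups. Only finitely many summands contribute in each degree, so $M^*\simeq\bigoplus M_i^*[-i]$ and $N\otimes R\simeq\prod(N_j\otimes R)[j]$. The target is therefore $\prod_{i,j}(M_i\otimes N_j\otimes R)[i+j]$. This product is finite in each degree, so it agrees with the source.
\end{proof}

\section{The cochains of $K(\ZZ^{(I)},n)$}

We first introduce a category in which complexes have formal duals. Fix an infinite cardinal $\lambda$ with $\lambda^{\aleph_0}=\lambda$. In this section and the next, spaces and index sets have size at most $\lambda$. This bound is preserved by the functors in (F1).

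Let $\cC\subset\cD(\ZZ)$ consist of the homologically bounded below complexes whose homology groups have cardinality at most $\lambda$. Put $\cP=\Ind(\cC^{\op})$. This is a stable presentably symmetric monoidal $\infty$-category, and the Yoneda embedding $h:\cC^{\op}\to\cP$ is exact and symmetric monoidal \cite[\S4.8.1]{ha}. Its unit is $\one=h\ZZ$. The functor $V\mapsto h(V^\vee)$ on perfect complexes extends by colimits to a symmetric monoidal functor $\cD(\ZZ)\to\cP$, written $V\mapsto\underline V$. So $\cP$ has mapping complexes, and we set
$$G(M)=\RHom_\cP(hM,G)\in\cD(\ZZ)\qquad(G\in\cP,\ M\in\cC).$$
The functors $G\mapsto G(M)$ preserve limits and colimits, and together they detect equivalences. One has $(hN)(M)=\RHom(N,M)$ and $(\underline V\otimes G)(M)=V\otimes G(M)$. If $S\in\cC$ is a ring, then $hS$ is a cocommutative coalgebra, so $G\mapsto G(S)$ is lax symmetric monoidal. In the same way, if $S$ is a ring without unit, then $G\mapsto G(S)$ sends algebras to non-unital $E_\infty$-algebras.

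For a space $X$, let $\one^X=\lim_X\one\in\CAlg(\cP)$. Its underlying object is $h(\ZZ[X])$, its product comes from the diagonal of $X$, and $\one^X(S)=S^X$. We have $\one^X\otimes\one^Y\simeq\one^{X\times Y}$. For $G\in\CAlg(\cP)$ put
$$T_G(X)=\Map_{\CAlg(\cP)}(\one^X,G),\qquad H_G(X)=\Map_\cP(\one^X,G)=\Omega^\infty G(\ZZ[X]).$$
Evaluating at points of $X$, and forgetting the multiplication, give natural maps
$$X\xrightarrow{\ \eta\ }T_G(X)\xrightarrow{\ \ell\ }H_G(X).$$
For $G=\one$ the composite is the Hurewicz map $X\to\Omega^\infty\ZZ[X]$. When $A\in\CAlg_\ZZ$ we write $T_A$ and $H_A$ for $T_{\underline A}$ and $H_{\underline A}$.

\begin{prop}\label{pcomp}
Let $R$ be a $\kappa$-Specker ring, with $\kappa\leq\lambda$ and $|R|\leq\lambda$. For $X$ of size at most $\kappa$ there are natural equivalences
$$T_R(X)\simeq\Map_{\CAlg_R}(R^X,R),\qquad H_R(X)\simeq\Map_{\cD(R)}(R^X,R),$$
compatible with $\eta$ and $\ell$.
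\end{prop}

\begin{proof}
The lax symmetric monoidal functor $\Psi:\cP\to\cD(R)$, $G\mapsto G(R)$, sends $\one^X$ to $R^X$ and $\underline R$ to $R\otimes R$. Apply Lemma \ref{lalg} to $\Psi$ and the multiplication $R\otimes R\to R$. The maps to be examined are the evaluation maps
$$\Omega^\infty(\ZZ[X]^{\otimes w}\otimes R)\longrightarrow\Map_{\cD(R)}\big((R^X)^{\otimes_Rw},R\big).$$
They are equivalences by Corollary \ref{cdual}. The case $w=1$ is the assertion about $H_R$.
\end{proof}

Call $G\in\cP$ \emph{bounded} if there is an integer $c$ such that $G(M)$ is $(-c)$-connective for all connective $M\in\cC$. Call a morphism $u$ of $\cP$ a \emph{bounded equivalence} if $\RHom_\cP(u,G)$ is an equivalence for all bounded $G$. These morphisms have the following properties.
\begin{itemize}
\item[(B1)] If a tower $(M_s)$ converges to $M$ in $\cC$, then $\colim_shM_s\to hM$ is a bounded equivalence. Indeed, $(G(M_s))$ converges to $G(M)$ for bounded $G$.
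\item[(B2)] Bounded equivalences are stable under colimits and tensor products. For the latter, note that the $hN$ generate $\cP$ under colimits, and that the internal Hom from $hN$ to a bounded $G$ is the bounded object $G(N\otimes-)$.
\item[(B3)] A morphism of algebras which is a bounded equivalence induces an equivalence on $\Map_{\CAlg(\cP)}(-,G)$ for every bounded algebra $G$. This follows from (B2) and Lemma \ref{lalg}.
\end{itemize}

\begin{lem}\label{lexact}
Let $G$ be a bounded algebra. Then $T_G$ sends convergent towers to limit diagrams, and it preserves fibre sequences with simply connected base.
\end{lem}

\begin{proof}
The first assertion follows from (B1) and (B3). Let $F\to X\to S$ be a fibre sequence with $S$ simply connected. The bar construction identifies the underlying object of the pushout $\one^X\otimes_{\one^S}\one$ with $\colim_sh(\Tot_s\ZZ[X\times S^\bullet])$. The fibre of $\Tot_s\to\Tot_{s-1}$ is $\ZZ[X]\otimes\widetilde\ZZ[S]^{\otimes s}[-s]$, where $\widetilde\ZZ[S]$ denotes reduced chains. It is $s$-connective, so the tower converges to its limit. That limit is $\ZZ[F]$, by the homological Eilenberg--Moore theorem \cite{em}, which has no finiteness hypothesis. Thus $\one^X\otimes_{\one^S}\one\to\one^F$ is a bounded equivalence, and (B3) applies.
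\end{proof}

For a pointed simplicial set $Z$, let $Z^{(I)}\subset Z^I$ be the \emph{weak power}, made of the families $(z_i)$ with almost all $z_i$ at the base point. Regard $L=\ZZ^{(I)}$ as a ring without unit, under coordinatewise multiplication. Reduced cochains vanish at the base point. There is therefore a map of non-unital cosimplicial rings
$$\sigma:\widetilde C^*(Z,\ZZ)\longrightarrow C^*(Z^{(I)},L),\qquad\sigma(f)\big((z_i)_i\big)=(f(z_i))_i.$$
We write $\Map^{\nun}$ for spaces of maps of non-unital $E_\infty$-$\ZZ$-algebras.

\begin{prop}\label{ppow}
Let $Z$ be pointed and connected, with finitely generated homology groups, and let $G$ be a bounded algebra. Evaluation at $L$, followed by restriction along $\sigma$, is an equivalence
$$T_G(Z^{(I)})\simeq\Map^{\nun}\big(\widetilde C^*(Z,\ZZ),G(L)\big).$$
\end{prop}

\begin{proof}
The functor $G\mapsto G(L)$, from $\CAlg(\cP)$ to non-unital $E_\infty$-$\ZZ$-algebras, preserves limits and filtered colimits. Let $\Phi$ be its left adjoint. We begin by computing the underlying object of $\Phi(J)$.

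The unit $J\to\Phi(J)(L)$ corresponds to a map $\tau:\underline J\otimes hL\to\Phi(J)$. Order $I$ totally, and let $I_r\subset I^r$ be the set of strictly increasing $r$-tuples. Then $L_r=\ZZ^{(I_r)}$ is a direct summand of $L^{\otimes r}=\ZZ^{(I^r)}$. Multiply $r$ copies of $\tau$ and restrict to the corresponding summand. This gives a natural map
$$\gamma:\bigoplus_{r\geq0}\underline J^{\otimes r}\otimes hL_r\longrightarrow\Phi(J).$$

We claim that $\gamma$ is an equivalence. Both sides preserve sifted colimits in $J$. We may thus assume that $J=\bigoplus_{a\geq1}\Sym^aV$ is free, where $\Sym^aV=(V^{\otimes a})_{h\Sigma_a}$. By adjunction, $\Phi(J)$ is then the free algebra on $\underline V\otimes hL$:
$$\Phi(J)=\bigoplus_{w\geq0}\big(\underline V^{\otimes w}\otimes h(\ZZ^{(I^w)})\big)_{h\Sigma_w}.$$
On $\underline{\Sym^aV}\otimes hL$, the map $\tau$ is induced by the multiplication $L^{\otimes a}\to L$. It is therefore the inclusion of the summand given by the diagonal $I\subset I^a$. Sorting $w$-tuples by their distinct values and the multiplicities of these values gives a finite decomposition of $\Sigma_w$-sets
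$$I^w=\coprod_{r\geq0}\ \coprod_{\substack{a_1+\dots+a_r=w\\ a_j\geq1}}\Sigma_w/(\Sigma_{a_1}\times\dots\times\Sigma_{a_r})\times I_r.$$
The summand of $\Phi(J)$ indexed by $(a_1,\dots,a_r)$ is $\underline{\Sym^{a_1}V}\otimes\dots\otimes\underline{\Sym^{a_r}V}\otimes hL_r$. By the description of $\tau$, the map $\gamma$ identifies it with the same summand of the source. This proves the claim.

Now put $J=\widetilde C^*(Z,\ZZ)$ and $X=Z^{(I)}$. The map $\sigma$ is adjoint to an algebra map $\Phi(J)\to\one^X$. By (B3), it suffices to show that this is a bounded equivalence. Let $N=\ZZ[Z]/\ZZ[*]$, so that $J=N^\vee$. Consider the maps of simplicial abelian groups
$$s_r:\ZZ[X]\to N^{\otimes r}\otimes L_r,\qquad(z_i)_i\mapsto\sum_{i_1<\dots<i_r}[z_{i_1}]\otimes\dots\otimes[z_{i_r}]\otimes(i_1,\dots,i_r).$$
By the formula for $\sigma$, the composite of $\gamma$ with $\Phi(J)\to\one^X$ is
$$\bigoplus_r\underline J^{\otimes r}\otimes hL_r\longrightarrow\bigoplus_rh(N^{\otimes r}\otimes L_r)\xrightarrow{\ (hs_r)\ }h(\ZZ[X]),$$
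where the first arrow comes from the canonical map $\underline{N^\vee}\to hN$. The truncations $\tau_{\leq m}N$ are perfect, and $\underline{N^\vee}=\colim_mh(\tau_{\leq m}N)$. So the first arrow is a bounded equivalence by (B1) and (B2). Expanding the tensor products $\ZZ[Z^F]=\bigotimes_{i\in F}(\ZZ\oplus N)$, for finite $F\subset I$, shows that the $s_r$ define an isomorphism $\ZZ[X]\cong\bigoplus_rN^{\otimes r}\otimes L_r$. The $r$-th summand is $r$-connective because $Z$ is connected. So the second arrow is a bounded equivalence by (B1).
\end{proof}

For an abelian group $\pi$, let $\theta:T_G(K(\pi,n))\to\Omega^\infty G(\pi[n])$ be the composite of $\ell$ with the map induced by the fundamental class $\ZZ[K(\pi,n)]\to\pi[n]$.

\begin{cor}\label{crat}
Let $G$ be a bounded $\underline\QQ$-algebra, $L$ a free abelian group, and $n\geq1$. Then $\theta:T_G(K(L,n))\to\Omega^\infty G(L[n])$ is an equivalence.
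\end{cor}

\begin{proof}
Apply Proposition \ref{ppow} to $Z=K(\ZZ,n)$. The non-unital algebra $G(L)$ is rational, and $\widetilde C^*(Z,\ZZ)\otimes\QQ$ is free on the fundamental class. The map $\sigma$ sends this class to the fundamental class of $K(L,n)$.
\end{proof}

\begin{cor}\label{cmodp}
Let $k=\overline{\FF}_p$. Let $A$ be a connective $E_\infty$-$k$-algebra such that $\pi_0A$ is the direct sum of $k$ and a nil ideal. For $X=K(\FF_p^{(I)},n)$ with $n\geq2$, the map $\eta:X\to T_A(X)$ is an equivalence.
\end{cor}

\begin{proof}
Apply Proposition \ref{ppow} to $Z=K(\FF_p,n)$. It identifies $T_A(X)$ with the space of non-unital $k$-algebra maps $\widetilde C^*(Z,k)\to A^{(I)}$. By (F4) we obtain a fibre sequence
$$T_A(X)\longrightarrow\Omega^\infty(A^{(I)}[n])\xrightarrow{\ 1-P^0\ }\Omega^\infty(A^{(I)}[n]).$$
The second map is the identity on $\pi_i$ for $i>n$. On $\pi_n=(\pi_0A)^{(I)}$ it is $a\mapsto a-a^p$. This map is surjective with kernel $\FF_p^{(I)}$, because Frobenius is locally nilpotent on a nil ideal. Hence $T_A(X)$ is a $K(\FF_p^{(I)},n)$. By the formula for $\sigma$, the composite $X\to T_A(X)\to\Omega^\infty(A^{(I)}[n])$ induces the inclusion $\FF_p^{(I)}\subset(\pi_0A)^{(I)}$ on $\pi_n$. So $\eta$ is an equivalence.
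\end{proof}

\section{Points of the cochain algebra of a nilpotent space}\label{s4}

Let $\cN$ be the $\infty$-category of nilpotent spaces of size at most $\lambda$, with unpointed maps. Consider the algebras
$$\hone=\prod_p\lim_m\underline{\ZZ/p^m},\qquad\A=\underline\QQ\otimes\hone$$
of $\cP$. The complex $\hone(M)$ is the derived completion $\widehat M$, and $\A(M)=\widehat M\otimes\QQ$. Both algebras are bounded. The arithmetic square for complexes gives $\one\simeq\underline\QQ\times_\A\hone$. Hence
\begin{equation}\label{efrac}
T_\one\simeq T_\QQ\times_{T_\A}T_{\hone},\qquad H_\one\simeq H_\QQ\times_{H_\A}H_{\hone}.
\end{equation}

By Lemma \ref{lalg}, $T_G$ inverts a map $X\to X'$ as soon as $G(\ZZ[X^w])\to G(\ZZ[X'^w])$ is an equivalence for all $w$. So $T_{\hone}$ and $T_\A$ invert $X\to\widehat X$, and $T_A$ inverts $X\to X_p$ when $A$ is an $\FF_p$-algebra. Applying $\eta$ to the completions, we obtain natural maps
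$$\hat\eta:\widehat X\to T_{\hone}(X),\qquad\eta_p:X_p\to T_A(X)\qquad(X\in\cN).$$

\begin{prop}\label{ploc}
Let $X\in\cN$.
\begin{enumerate}
\item The maps $X\to T_\QQ(X)$ and $\widehat X\to T_{\hone}(X)\to T_\A(X)$ are rationalizations.
\item For $A$ as in Corollary \ref{cmodp}, the map $\eta_p:X_p\to T_A(X)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By (F1) and Lemma \ref{lexact}, each assertion passes to limits of convergent towers and to fibres of maps with simply connected target. A nilpotent space is the limit of a convergent tower starting from a point, in which each stage is the fibre of a map from the previous stage to some $K(\pi,m)$ with $m\geq2$. A free resolution of $\pi$ exhibits $K(\pi,m)$ as the fibre of a map $K(L',m+1)\to K(L,m+1)$ with $L'$ and $L$ free. It is therefore enough to treat $X=K(L,n)$, with $L$ free and $n\geq2$.

For $T_\QQ$, Corollary \ref{crat} identifies $\eta$ with $K(L,n)\to K(L\otimes\QQ,n)$. For $T_\A$, note that $\widehat X=K(\widehat L,n)$, that $T_\A(X)\simeq T_\A(\widehat X)$, and that $\A(L)\simeq\A(\widehat L)$. So $\theta$ is an equivalence for $\widehat X$ as well. It identifies the map of the statement with $K(\widehat L,n)\to K(\widehat L\otimes\QQ,n)$. This proves (1).

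By Corollary \ref{cmodp} and induction on $j$, assertion (2) holds for the spaces $K(L/p^j,n)$. It is classical that $\colim_jH^*(K(\ZZ/p^j,n),\FF_p)=H^*(K(\ZZ,n),\FF_p)$. Proposition \ref{ppow} is natural in $Z$, so it gives
$$T_A(K(L,n))\simeq\lim_jT_A(K(L/p^j,n))\simeq\lim_jK(L/p^j,n).$$
The composite of $\eta_p$ with this equivalence is the canonical equivalence of (F1).
\end{proof}

\begin{cor}\label{chat}
There is an equivalence $T_{\hone}(X)\simeq\Map(S^1,\widehat X)$, natural in $X\in\cN$.
\end{cor}

\begin{proof}
Let $A_0$ be either $\FF_p$ or the trivial square zero extension $\FF_p\oplus\FF_p[1]$. Let $\ZZ$ act on $A=A_0\otimes_{\FF_p}\overline{\FF}_p$ through the Frobenius of $\overline{\FF}_p$. Then $A_0=A^{h\ZZ}$. This is a finite limit, so $T_{A_0}(X)=T_A(X)^{h\ZZ}$. The equivalence $\eta_p:X_p\to T_A(X)$ factors through $T_{A_0}(X)$, and is thus equivariant for the trivial action on $X_p$. We get natural equivalences
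$$T_{\FF_p}(X)\xrightarrow{\ \sim\ }T_{\FF_p\oplus\FF_p[1]}(X)\simeq\Map(S^1,X_p).$$
In $\CAlg_\ZZ$, the square zero extension $\ZZ/p^{m+1}\to\ZZ/p^m$ is a pullback of $\FF_p\to\FF_p\oplus\FF_p[1]$; see \cite[\S3]{ma2}. It therefore induces an equivalence $T_{\ZZ/p^{m+1}}(X)\simeq T_{\ZZ/p^m}(X)$. Take the limit over $m$ and the product over $p$.
\end{proof}

\begin{thm}\label{tret}
There is a natural transformation $r:T_\one(X)\to X$ on $\cN$ such that $r\eta\simeq\mathrm{id}$, and such that $\ell:T_\one(X)\to\Omega^\infty\ZZ[X]$ is naturally homotopic to the composite of $r$ with the Hurewicz map.
\end{thm}

\begin{proof}
Put $U=T_\A\times_{H_\A}H_{\hone}$, a functor on $\cN$, and let $u:T_{\hone}\to U$ be the canonical map. Let $e:T_{\hone}(X)\to\widehat X$ be the equivalence of Corollary \ref{chat} followed by evaluation at a point of $S^1$. We claim that $u\simeq u\hat\eta e$.

Both $T_{\hone}$ and $U$ invert the maps $X\to\widehat X$. Natural transformations between them can thus be computed on the reflective subcategory of complete spaces. There $T_{\hone}$ is corepresented by $\widehat{S^1}$. By the Yoneda lemma, the space of natural transformations $T_{\hone}\to U$ is $U(\widehat{S^1})\simeq U(S^1)$. Write $\QQ'=\widehat\ZZ\otimes\QQ$. Then
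$$H_\A(S^1)=\QQ'\times K(\QQ',1),\qquad H_{\hone}(S^1)=\widehat\ZZ\times K(\widehat\ZZ,1).$$
By Corollary \ref{crat}, $\ell$ identifies $T_\A(S^1)$ with the component $\{1\}\times K(\QQ',1)$. Hence $U(S^1)\simeq K(\widehat\ZZ,1)$. This space is connected, which proves the claim.

We thus have a natural factorization of $u$ as $T_{\hone}(X)\xrightarrow{e}\widehat X\xrightarrow{u\hat\eta}U(X)$. View it as a diagram over $T_\A(X)$, by means of the projection from $U(X)$, and pull it back along $T_\QQ(X)\to T_\A(X)$. By \eqref{efrac} we get
$$T_\one(X)\longrightarrow T_\QQ(X)\times_{T_\A(X)}\widehat X\longrightarrow T_\QQ(X)\times_{H_\A(X)}H_{\hone}(X).$$
By Proposition \ref{ploc}(1) and (F2), the middle term is naturally equivalent to $X$. Let $r$ be the first arrow.

The composite $r\eta$ is an endomorphism of the inclusion $\cN\to\Top$. This functor is corepresented by the point, so its space of endomorphisms is contractible. Hence $r\eta\simeq\mathrm{id}$. Finally, the last term above maps to $H_\QQ(X)\times_{H_\A(X)}H_{\hone}(X)=H_\one(X)$, and the total composite is $\ell$. So $\ell\simeq\ell'r$ for some natural $\ell':X\to H_\one(X)$. Composing with $\eta$ gives $\ell'\simeq\ell\eta$, which is the Hurewicz map.
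\end{proof}

\section{Injectivity properties of affinization over $R$}

\begin{proof}[Proof of Theorem \ref{tB}]
Take $R$ from Theorem \ref{tsp} with $k=\overline{\FF}_p$, and choose $\lambda\geq\kappa,|R|$. Let $X$ be any space, and let $Y$ be nilpotent of size at most $\kappa$. Propositions \ref{pcomp} and \ref{ploc}(2) give
$$\Map_{\CAlg_R}(R^Y,R^X)\simeq\Map\big(X,\Map_{\CAlg_R}(R^Y,R)\big)\simeq\Map(X,T_R(Y))\simeq\Map(X,Y_p).$$
Under these equivalences the cochain functor becomes composition with $Y\to Y_p$.
\end{proof}

From now on, $R=\ZZ\oplus\mathfrak n$ is given by Theorem \ref{tsp} with $k=\ZZ$. We choose $\lambda\geq\kappa,|R|$, and all spaces have size at most $\kappa$. Proposition \ref{pcomp} and the augmentation $R\to\ZZ$ give a natural map under $X$
$$\rho:\Map_{\CAlg_R}(R^X,R)\simeq T_R(X)\longrightarrow T_\one(X).$$

Let $\varphi:R^Y\to R^X$ be a morphism of $\CAlg_R$. By Corollary \ref{cdual}, its $R$-linear dual is a map $\ZZ[X]\otimes R\to\ZZ[Y]\otimes R$. Base change along $R\to\ZZ$ turns this into a map
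$$\varphi_\flat:\ZZ[X]\longrightarrow\ZZ[Y],$$
which is an equivalence if $\varphi$ is one. On the other hand, $\varphi$ is adjoint to a map $X\to\Map_{\CAlg_R}(R^Y,R)$. Let $\varphi_\sharp:X\to T_\one(Y)$ be its composite with $\rho$.

\begin{lem}\label{lhom}
Let $g:Y\to Z$ be a map to a nilpotent space. The map $r\circ T_\one(g)\circ\varphi_\sharp:X\to Z$ induces $\ZZ[g]\circ\varphi_\flat$ on chains.
\end{lem}

\begin{proof}
Since Proposition \ref{pcomp} is compatible with $\ell$, the map $\ell\varphi_\sharp:X\to\Omega^\infty\ZZ[Y]$ is adjoint to $\varphi_\flat$. Now use the naturality of $\ell$ and the last assertion of Theorem \ref{tret}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The retraction in (1) is the composite
$$(X\otimes R)^{\uni}(R)\xrightarrow{\eqref{etot}}\Map_{\CAlg_R}(R^X,R)\xrightarrow{\ \rho\ }T_\one(X)\xrightarrow{\ r\ }X.$$
By \eqref{eadj}, composition with it gives the retractions in (2). Explicitly, a morphism $(X\otimes R)^{\uni}\to(Y\otimes R)^{\uni}$ has an underlying map $\varphi:R^Y\to R^X$, and is sent to $r\varphi_\sharp:X\to Y$. If the morphism is an equivalence, then $r\varphi_\sharp$ is a homology equivalence by Lemma \ref{lhom}. Between nilpotent spaces it is then an equivalence. This proves (3).

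For (4), let $X$ and $Y$ be connected, and let $\varphi:R^Y\to R^X$ be an equivalence. The spaces $\ZZ_sY$ are nilpotent of size at most $\kappa$. The maps
$$X\xrightarrow{\ \varphi_\sharp\ }T_\one(Y)\longrightarrow T_\one(\ZZ_sY)\xrightarrow{\ r\ }\ZZ_sY$$
make $(\ZZ_sY)$ a tower under $X$. By Lemma \ref{lhom} and (F3), it is a $\ZZ$-tower for $X$ as well as for $Y$. In particular $\ZZ_\infty X\simeq\ZZ_\infty Y$. Conversely, represent a common $\ZZ$-tower by a tower $(Z_s)$ of fibrations of Kan complexes under $X$ and $Y$. The universal coefficient theorem shows that the maps of cosimplicial algebras
$$C^*(X,R)\longleftarrow\colim_sC^*(Z_s,R)\longrightarrow C^*(Y,R)$$
are quasi-isomorphisms. So the affinizations are equivalent.

For (5), write $\Pi X$ for the fundamental groupoid of $X$. The map $X\to\Pi X$ is classified by a functor $\widetilde X:\Pi X\to\Top$, whose values are the universal covers of the components of $X$. The functor of the statement is $X\mapsto(\Pi X,(\widetilde X\otimes R)^{\uni})$. A morphism $(\Pi,F)\to(\Pi',F')$ of such pairs consists of a functor $v:\Pi\to\Pi'$ and a natural transformation $F\to F'v$. In the same way, $\Map(X,Y)$ is the space of pairs $(v:\Pi X\to\Pi Y,\ \widetilde X\to\widetilde Yv)$. By \eqref{eadj}, our functor acts on mapping spaces by composition with $\widetilde Y\to(\widetilde Y\otimes R)^{\uni}(R)$. This map has a retraction by (1), so the functor is faithful. The retraction sends an equivalence of pairs to a map $X\to Y$ which is an equivalence on fundamental groupoids and, by the proof of (3), on universal covers. Such a map is an equivalence.

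Omitting \eqref{etot} in these arguments proves the statements for $E_\infty$-algebras.
\end{proof}

\appendix

\section{Counterexamples}

This appendix proves Theorem \ref{tC}. Here $R$ is an arbitrary ring, and $M(V,n)$ denotes a Moore space.

\begin{lem}\label{lmoore}
Let $V$ be a $\QQ$-vector space and $n\geq3$. The cosimplicial $R$-algebra $C^*(M(V,n),R)$ is equivalent to the trivial square zero extension $R\oplus\RHom_\ZZ(V,R)[-n]$.
\end{lem}

\begin{proof}
Write $M(V,n)=S^1\wedge Y$, with $Y=M(V,n-1)$ and $S^1=\Delta^1/\partial\Delta^1$. The ideal of reduced cochains is the levelwise tensor product $\widetilde C^*(S^1,\ZZ)\otimes\widetilde C^*(Y,R)$. The second factor has rational cohomology, so the first may be replaced by $\widetilde C^*(S^1,\QQ)$. There are quasi-isomorphisms of non-unital cosimplicial algebras
$$\widetilde C^*(S^1,\QQ)\longleftarrow\Sym^{>0}(\QQ[-1])\longrightarrow\QQ[-1],$$
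where the last term has zero multiplication. Tensor them with $\widetilde C^*(Y,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}(1)]
We have $\RHom(\QQ,\ZZ)=\Ext^1(\QQ,\ZZ)[-1]$, and $\Ext^1(\QQ,\ZZ)\cong\widehat\ZZ/\ZZ$ is an infinite dimensional $\QQ$-vector space. By Lemma \ref{lmoore}, $M(\QQ,3)$ and $M(\QQ^2,3)$ have equivalent affinizations over $\ZZ$. So (T4) fails.

Next let $X=M(\QQ,3)$ and $Y=M(\pi,4)$, with $\pi=\bigoplus_p\ZZ/p$. Then $[X,Y]=\Ext^1(\QQ,\pi)\neq0$. The non-unital algebra $\widetilde C^*(X,\ZZ)$ is equivalent to a $\QQ$-algebra with cohomology in degree $4$ only. Maps to it from $\widetilde C^*(Y,\ZZ)$ factor through $\widetilde C^*(Y,\ZZ)\otimes\QQ$, which has cohomology in degree $5$ only. Over $\QQ$ we may compute with commutative dg algebras. The source then has a minimal model concentrated in degrees $\geq5$, and the target has a model concentrated in degree $4$. So there is only one homotopy class of algebra maps. Thus (T3) fails. Since (T2) implies (T3), it fails too.
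\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}(2)]
Suppose that one of the two functors is bijective on homotopy classes of maps between countable simply connected spaces. Put $S=M(\QQ,3)=K(\QQ,3)$ and $N=\RHom_\ZZ(\QQ,R)$. The complex $N$ has two cohomology modules $N^0$ and $N^1$, which are $\QQ$-vector spaces. Since $[S,S]=\QQ$, faithfulness forces $N\neq0$. By Lemma \ref{lmoore}, any morphism of $\cD(R)$ between the reduced cochains of two rational Moore spaces of degree at least $3$ extends to a morphism of algebras. By fullness, its effect on cohomology is induced by a map of spaces.

Apply this to multiplication by $a\in R$ on $N[-3]$. We find that $a$ acts on $N^0\oplus N^1$ as a rational scalar. Consequently every $\QQ$-linear map between products of copies of $N^0$ and $N^1$ is $R$-linear.

If $N^0$ and $N^1$ are both nonzero, a nonzero linear map $N^1\to N^0$ gives a morphism
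$$N[-3]\to N^1[-4]\to N^0[-4]\to N[-4]$$
which is nonzero on cohomology. This is impossible, because every map $M(\QQ,4)\to S$ is null. So $N$ has a single nonzero cohomology module. All its $\QQ$-linear endomorphisms come from $[S,S]$, so it is isomorphic to $\QQ$.

The reduced cohomology of $M(\QQ^{(\NN)},3)$ with coefficients in $R$ is then $\QQ^\NN$. Every linear form on it must come from a map $S\to M(\QQ^{(\NN)},3)$. But such maps induce only the forms given by elements of $\QQ^{(\NN)}$, and there are others. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}(3) and (4)]
Let $\mathcal U$ be a non-principal ultrafilter on a set $I$, and let $R'=R^I/\mathcal U$ be the ultrapower. Put $X=\bigvee_IS^2$. The map $I\times S^2\to X$ induces
$$C^*(X,R)\longrightarrow C^*(S^2,R^I)\longrightarrow C^*(S^2,R'),$$
and hence a class $a\in\pi_2\big((X\otimes R)^{\uni}(R')\big)$. For a finite subset $F\subset I$, let $g_F:X\to S^2$ collapse the spheres indexed by $F$ and be the identity on the others. Since $I\setminus F\in\mathcal U$, every $g_F$ sends $a$ to the image $b$ of the generator of $\pi_2(S^2)$.

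For (3), take $I=\NN$. The section of the sheaf $\pi_2((S^2\otimes R)^{\uni})$ defined by $b$ is nonzero, since the fundamental class $(S^2\otimes R)^{\uni}\to K(\mathbb G_a,2)$ sends it to $1\in R'$. A natural isomorphism as in the statement would turn $a$ into a section of $\HH^{(I)}$ over $\Spec(R')$. By quasi-compactness this section has finite support, so some $g_F$ kills it. This is a contradiction.

For (4), take $I=\kappa$ and let $\mathcal U$ be $\kappa$-complete. Then $R'=R$. A functorial retraction would send $a$ to an element of $\pi_2(X)=\ZZ^{(I)}$ which every $g_F$ maps to $1$. There is no such element.
\end{proof}

\end{document}
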